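\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Functional determinants for non-separable operators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gel'fand--Yaglom formula gives the determinant of an ordinary differential operator in terms of the boundary values of solutions of the homogeneous equation. We prove a formula of this kind for systems of Schr\"odinger type in every dimension, with no symmetry assumed. It holds on the whole space and on smooth bounded domains with general self-adjoint boundary conditions, and it allows magnetic fields and negative eigenvalues. Initial conditions are imposed on the transverse modes below a frequency $\kappa$, which leads to a Fredholm determinant $F(\kappa)$ built from boundary data at zero energy. In every odd dimension the constant term in the large-$\kappa$ expansion of $\ln|F(\kappa)|$ is exactly the logarithm of the modulus of the ratio of zeta-regularised determinants. In even dimensions there is an explicit correction, which we evaluate in closed form for potentials in two and four dimensions. Any number of zero modes may be extracted.
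\end{abstract}

\section{Introduction}

In one dimension the determinant of a differential operator can be found without knowing any of its eigenvalues. The observation goes back to Gel'fand and Yaglom \cite{GY}. In the form proved by Kirsten and McKane \cite{KM} for systems of Sturm--Liouville operators it reads
\begin{equation}\label{oneD}
\frac{\det L_1}{\det L_0}=\frac{\det[M+NY_1(1)]}{\det[M+NY_0(1)]}.
\end{equation}
Here $L_0$ is a reference operator, the matrices $M,N$ describe the boundary conditions, and $Y_j$ is the fundamental matrix of the equation $L_ju=0$. Operators in more than one dimension are among the open problems listed in \cite{KM}, and they are the ones met in field theory. They are the subject of the present paper.

Earlier work in higher dimensions is of three kinds. When the variables separate, (\ref{oneD}) can be applied to each partial wave and the sum renormalised. This was done for radial operators by Dunne and Kirsten \cite{DK}; see also \cite{HM}. Without symmetry, Forman \cite{For}, Burghelea, Friedlander and Kappeler \cite{BFK}, and Gesztesy, Mitrea and Zinchenko \cite{GMZ} obtained determinants on a boundary. These describe the effect of changing the boundary conditions, or of cutting the manifold, and do not give $\det L_1/\det L_0$ for a fixed boundary condition. Lastly, Ossipov \cite{Oss} treated lattice operators by a matrix recursion and wrote down its continuum version. To our knowledge, no formula has been available for the renormalised determinant of a non-separable operator in terms of the boundary values of its homogeneous solutions. A field-theoretic analogue of (\ref{oneD}) is described as an open question by Fadakar, Pimentel and Tafreshi \cite{FPT}, who point in particular to the lack of an initial value problem.

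There are two obstacles: the initial value problem for an elliptic equation is ill-posed, and the ratio of determinants needs renormalisation. We deal with both by imposing initial conditions only on the transverse modes of frequency less than $\kappa$, and requiring the other modes to decay. The differential equation is not truncated. The right-hand side of (\ref{oneD}) then has a direct analogue $F(\kappa)$, which depends on $L_1$ only through the boundary data of solutions of $L_1u=0$. We prove three things about it. Firstly, in every dimension $d$,
\begin{equation}\label{main}
F(\kappa)=\frac{\det L_1}{\det L_0}\,e^{E(\kappa)},\qquad
E(\kappa)=\sum_{l=1}^{d-1}c_l\kappa^l+c_0\ln\kappa+\cA+O(\kappa^{-1}),
\end{equation}
with explicit coefficients that do not depend on the domain or the boundary conditions. Secondly, $\operatorname{Re}\cA=0$ whenever $d$ is odd, so that the determinant is read off from $F$ by discarding powers of $\kappa$. Thirdly, the same function $E$ governs determinants from which zero modes have been removed.

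Our tools come from inverse scattering. The Green function we use is Faddeev's \cite{Fad}, and its basic estimate is due to Sylvester and Uhlmann \cite{SU}. Its derivative with respect to the spectral parameter, and the modified Fredholm determinant of the associated integral equation, appear in the $\bar\partial$-method \cite{NK}. For Dirichlet conditions, $1/F$ is the determinant of the boundary integral equation of Nachman \cite{Nac} and Novikov \cite{Nov}. The uniqueness theorems of that subject imply, abstractly, that boundary data determine $\det L_1$. The new points here are the formula (\ref{main}) and the evaluation of its constant term. The parity mechanism in odd dimensions is related to that of Kontsevich and Vishik \cite{KV}.

Section \ref{s:transfer} sets up the problem and defines $F(\kappa)$. The main result is derived in Section \ref{s:ratio}, and zero modes are treated in Section \ref{s:zero}. Section \ref{s:low} gives closed formulae for $d=2,3,4$, and Section \ref{s:end} is a summary. Three appendices contain the technical steps: the existence of the transfer operator, the asymptotic behaviour of solutions, and the variation of the zeta function.

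\section{The transfer operator}\label{s:transfer}

Let $d\ge2$, $m\ge0$ and $D=-i\nabla$. We consider the operators
\begin{equation}\label{ops}
L_j=P^{1/2}H_jP^{1/2},\qquad H_j=(D+A_j)^2+m^2+V_j,\qquad j=0,1,
\end{equation}
acting on $\mathbb C^r$-valued functions on a domain $\Omega\subset\R^d$. The function $P$ is smooth and positive. The potentials $V_j$ and the components of $A_j$ are smooth Hermitian matrices with compact support in $\R^d$. On a smooth bounded domain this includes every operator $-\nabla\cdot P\nabla+R$ with $R$ smooth and Hermitian: take $V=R/P+P^{-1/2}\Delta P^{1/2}-m^2$ and extend the coefficients.

We assume that the coefficients of $Q=H_1-H_0$ have compact support in $\Omega$. For $0\le t\le1$ we put
\[
H_t=H_0+tQ=-\Delta+m^2+W_t,\qquad L_t=P^{1/2}H_tP^{1/2}.
\]
The first order part of $W_t$ is $2A_t\cdot D$, where $A_t=A_0+t(A_1-A_0)$.

Fix a unit vector $b$, the direction of propagation, and write $x=w+sb$ with $w\perp b$. Throughout, $a$ denotes a unit vector orthogonal to $b$, and $\theta=a-ib$. For non-abelian gauge fields one assumption is needed:
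\begin{itemize}
\item[(N)] For all $a$ and $t$, and on every plane parallel to $a$ and $b$, the equation $\theta\cdot(D+A_t)u=0$ has no non-zero solution tending to zero at infinity.
\end{itemize}
As shown in Appendix \ref{a:exist}, (N) holds automatically if the $A_j$ are multiples of the unit matrix, of any size, and also if they are small. It places no restriction on the $V_j$.

For $p\perp b$ let $\omega=\sqrt{p^2+m^2}$. For $\kappa>m$, Faddeev's fundamental solution of $-\Delta+m^2$ is
\begin{equation}\label{G}
G_\kappa(x)=\int\frac{dp\;e^{ip\cdot w}}{(2\pi)^{d-1}}\times
\begin{cases}
-1_{s>0}\,\sinh(\omega s)/\omega,&\omega<\kappa,\\[2pt]
e^{-\omega|s|}/2\omega,&\omega>\kappa.
\end{cases}
\end{equation}
It is retarded in the low modes and decays in the high modes. Note that the second expression exceeds the first by $e^{\omega s}/2\omega$.

Let $U$ be a ball containing the supports of the $A_j$ and $V_j$, and containing $\overline\Omega$ if $\Omega$ is bounded. In Appendix \ref{a:exist} we show that $1+W_tG_\kappa$ is invertible on $L^2(U)$ for all $t$ once $\kappa$ is large, which we assume from now on. Then
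\[
\cG_t=G_\kappa(1+W_tG_\kappa)^{-1}:L^2(U)\to H^2_{\rm loc}(\R^d)
\]
satisfies $H_t\cG_t=1$, and $\cG_tH_t=1$ on $C_c^\infty(U)$. Moreover $\cG_0-\cG_t=t\cG_tQ\cG_0=t\cG_0Q\cG_t$.

The boundary conditions are described by a space of functions $\cX$, a Hilbert space $\cH$, and a bounded surjection $B:\cX\to\cH$. The domain of $H_t$ is $\ker B$, and that of $L_t$ is $P^{-1/2}\ker B$. There are two cases.
\begin{itemize}
\item[(i)] $\Omega$ is bounded with smooth boundary, $\cX=H^2(\Omega)$, and
\[
Bu=M\,u|_{\partial\Omega}+N\,\partial_\nu u|_{\partial\Omega}.
\]
The operators $M,N$ may be non-local. We require only that $H_0$ be self-adjoint, bounded below and invertible on $\ker B$. For $f\in\cH$ let $Kf$ be the solution of $H_0u=0$, $Bu=f$.

\item[(ii)] $\Omega=\R^d$, $m>0$, $P=1$ and $H_0=-\Delta+m^2$. Here $\cH$ is the $L^2$ space of the ball $\{\omega<\kappa\}$, with the measure appearing in
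\[
Kf(x)=\int_{\omega<\kappa}e^{ip\cdot w+\omega s}f(p)\,\frac{dp}{(2\pi)^{d-1}2\omega}.
\]
We set $\cX=H^2(\R^d)\oplus K\cH$ and $B(v+Kf)=f$. Thus $Bu$ is the amplitude of the growing waves in $u$. By (\ref{G}), $G_\kappa\varphi=H_0^{-1}\varphi-Kf$ with $f(p)=\int e^{-ip\cdot w-\omega s}\varphi\,dx$.
\end{itemize}
In both cases $\cG_t$ maps $L^2(U\cap\Omega)$ boundedly into $\cX$, and $K$ is a bijection from $\cH$ onto the solutions of $H_0u=0$ in $\cX$. Since $Q$ is symmetric and relatively compact, $L_t$ is self-adjoint and bounded below, and its spectrum is discrete below some positive level.

We now define the transfer operator on $\cX$ by
\begin{equation}\label{Y}
Y_t=(1+t\cG_0Q)^{-1}=1-t\cG_tQ.
\end{equation}
As $H_tY_t=H_0$, it maps the solutions of $H_0u=0$ bijectively onto those of $H_tu=0$. When $H_0$ is free its meaning is plain from (\ref{G}). The low modes of $Y_tu-u$ vanish until the perturbation is reached, and the high modes decay as $s\to\pm\infty$. Put
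\begin{equation}\label{F}
T_t=BY_tK=1-tB\cG_tQK,\qquad F(\kappa)=\det{}_{\cH}T_1.
\end{equation}
By interior regularity $QK$ maps $\cH$ continuously into smooth functions with a fixed compact support. It is therefore of trace class, and $F$ is an ordinary Fredholm determinant. For $d=1$ there are no high modes, $Y_1u$ has the same initial data as $u$, and $F$ is the right-hand side of (\ref{oneD}).

Only boundary data of $L_1$ enter $F$. In case (ii), $T_1$ maps the amplitudes of a solution at $s=-\infty$ to those at $s=+\infty$, so it is a Jost matrix. In case (i), the map $\mathcal Cu=u-\cG_0(1_\Omega H_0u)$ vanishes on $H_0^2(\Omega)$ and hence depends only on $u|_{\partial\Omega}$ and $\partial_\nu u|_{\partial\Omega}$. On solutions of $H_1u=0$ it equals $Y_1^{-1}$. So $T_1$ is the map $B\mathcal Cu\mapsto Bu$, with $u$ running over these solutions. For example, suppose that $H_0$ is free, that $B$ is the Dirichlet condition and that $L_1$ is invertible. Green's formula then gives
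\[
F(\kappa)^{-1}=\det\big[1+\mathcal S_\kappa(\Lambda_1-\Lambda_0)\big],
\]
where $\Lambda_j$ is the Dirichlet-to-Neumann map of $H_j$ and $\mathcal S_\kappa$ is the integral operator on $\partial\Omega$ with kernel $G_\kappa(x-x')$.

\section{The ratio of determinants}\label{s:ratio}

Let $Z_t=\det L_t/\det L_0$ be the zeta-regularised ratio, whose definition is recalled in Appendix \ref{a:zeta}. We shall compare the logarithmic derivatives of $Z_t$ and $\det T_t$.

The function $\det T_t$ is real-analytic on $[0,1]$ and equals $1$ at $t=0$. Since $Y_tK$ maps $\ker T_t$ bijectively onto the zero modes of $H_t$, the operator $L_t$ is invertible except at the finitely many zeros of $\det T_t$. We exclude these values of $t$ for the moment.

For a kernel $J(x,x')$ introduce the notation
\[
[J](\epsilon)=\int\tr\,(Q_xJ)(x,x+\epsilon b)\,dx,
\]
where $Q_x$ acts on the first argument before the second is set equal to $x+\epsilon b$. The inverse of $H_t$ with the given boundary conditions is $R_t=\cG_t-Y_tKT_t^{-1}B\cG_t$. The kernel of $R_t-\cG_t$ solves a homogeneous elliptic equation in each variable and is therefore smooth. From $\partial_tY_t=-\cG_tQY_t$ and the cyclicity of the trace,
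\begin{equation}\label{varF}
\partial_t\ln\det T_t=-\Tr\big(QY_tKT_t^{-1}B\cG_t\big)=[R_t-\cG_t](0).
\end{equation}
For the zeta determinant we show in Appendix \ref{a:zeta} that
\begin{equation}\label{varZ}
\partial_t\ln Z_t=[R_t-S_t](0),
\end{equation}
where $R_t-S_t$ is $C^1$ near the diagonal and $S_t$ is the Hadamard singularity
\begin{equation}\label{S}
S_t=(4\pi)^{-d/2}\sum_{0\le j\le(d-1)/2}\Gamma(-\nu_j)\,q^{\nu_j}u_j(x,x'),\qquad \nu_j=j+1-\tfrac d2 .
\end{equation}
Here $4q$ is the squared distance from $x$ to $x'$ in the metric $P^{-1}dx^2$, and the $u_j$ are the smooth local heat coefficients defined in (\ref{heat}). If $\nu_j=0$, then $\Gamma(-\nu_j)q^{\nu_j}$ is to be read as $-\ln q-2\gamma$, with $\gamma$ Euler's constant. Subtracting,
\begin{equation}\label{diff}
\partial_t\ln\frac{\det T_t}{Z_t}=[S_t-\cG_t](0).
\end{equation}
The domain and the boundary conditions have dropped out. We evaluate the right-hand side by finding the constant terms of $[S_t](\epsilon)$ and $[\cG_t](\epsilon)$ as $\epsilon\downarrow0$.

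The first step is to represent $\cG_t$ by solutions of the homogeneous equation. Let
\[
k=\sqrt{\kappa^2-m^2}\,a-i\kappa b,\qquad
v(\kappa)=\frac{(\kappa^2-m^2)^{(d-3)/2}}{2(2\pi)^{d-1}} .
\]
By (\ref{G}), $\partial_\kappa G_\kappa(x)=-v(\kappa)\int e^{ik\cdot x}da$, where $da$ is surface measure on $S^{d-2}$ (counting measure if $d=2$). Since $\partial_\kappa\cG_t=(1-\cG_tW_t)(\partial_\kappa G_\kappa)(1-W_t\cG_t)$, we have
\begin{equation}\label{dG}
\partial_\kappa\cG_t(x,x')=-v(\kappa)\int e^{ik\cdot(x-x')}\mu(x,k)\,\tilde\mu(x',k)\,da .
\end{equation}
Here $\mu=e^{-ik\cdot x}(1-\cG_tW_t)e^{ik\cdot x}$ is an $r\times r$ matrix. The transpose of $\tilde\mu$ is the same object for the transposed operator $W_t^T$ and the vectors $(-a,-b)$. In Appendix \ref{a:asy} we prove that
\begin{equation}\label{mu}
\mu(x,k)\sim\sum_{j\ge0}\kappa^{-j}\mu_j(x;a,b),\qquad
\mu_j(x;-a,-b)=(-1)^j\mu_j(x;a,b),
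\end{equation}
and likewise for $\tilde\mu$. The expansions hold in $U$ with all $x$-derivatives, uniformly in $a$ and $t$.

By Appendix \ref{a:exist}, $e^{-\kappa s}\cG_te^{\kappa s}$ stays bounded on $L^2(U)$ as $\kappa\to\infty$. The kernel of $\cG_t$ therefore tends to zero, as a distribution, in the region $s<s'$. In that region $|e^{ik\cdot(x-x')}|=e^{-\kappa(s'-s)}$, so (\ref{dG}) may be integrated from $\kappa$ to infinity, and the integral converges with all derivatives. For small $\epsilon>0$ this gives
\begin{align}
[\cG_t](\epsilon)&=\int_\kappa^\infty e^{-\epsilon\omega}\beta(\epsilon,\omega)\,d\omega,\label{laplace}\\
\beta(\epsilon,\kappa)&=v(\kappa)\int da\int\tr\big\{(Q_k\mu)(x,k)\,\tilde\mu(x+\epsilon b,k)\big\}dx,\label{beta}
\end{align}
where $Q_k=e^{-ik\cdot x}Qe^{ik\cdot x}$.

The function $\beta$ is smooth in $\epsilon$ on both sides of $0$. As $Q_k$ is affine in $k$, (\ref{mu}) yields
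\begin{equation}\label{betaexp}
\beta(\epsilon,\omega)=\sum_{l=-1}^{d-2}\beta_l(\epsilon)\,\omega^l+\beta_{\rm rem}(\epsilon,\omega),\qquad \beta_{\rm rem}=O(\omega^{-2}),
\end{equation}
uniformly for small $\epsilon$, with smooth $\beta_l$. The formal series for $k$, $\mu$ and $\tilde\mu$ are unchanged by $(\kappa,a,b)\to(-\kappa,-a,-b)$, while that for $v$ is multiplied by $(-1)^{d-3}$. Hence
\begin{equation}\label{parity}
\beta_l(\epsilon;-b)=(-1)^{d-3-l}\beta_l(-\epsilon;b).
\end{equation}

Next consider $S_t$. Along the line $x'=x+\epsilon b$, the function $q$ is $\epsilon^2$ times a smooth positive function. So by (\ref{S}) there are smooth functions $\phi_1,\phi_2$ such that
\begin{equation}\label{Sline}
[S_t](\epsilon)=|\epsilon|^{-d}\phi_1(\epsilon)+\phi_2(\epsilon)\ln|\epsilon|,
\end{equation}
and $\phi_2=0$ if $d$ is odd. The constant term as $\epsilon\downarrow0$ is $\phi_1^{(d)}(0)/d!$.

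We insert (\ref{betaexp}) into (\ref{laplace}) and use
\[
\int_\kappa^\infty e^{-\epsilon\omega}\omega^l\,d\omega=
\begin{cases}
l!\,\epsilon^{-l-1}-\kappa^{l+1}/(l+1)+O(\epsilon),&l\ge0,\\
-\ln\epsilon-\ln\kappa-\gamma+O(\epsilon),&l=-1.
\end{cases}
\]
The singular terms must cancel those of (\ref{Sline}), because $[S_t-\cG_t]$ is continuous at $0$. The cancellation of the logarithms shows that
\begin{equation}\label{log}
\beta_{-1}(0)=
\begin{cases}
0,&d\text{ odd},\\
2(4\pi)^{-d/2}\,[u_{d/2-1}](0),&d\text{ even}.
\end{cases}
\end{equation}
The constant terms give
\begin{equation}\label{const}
[S_t-\cG_t](0)=\sum_{l=0}^{d-2}\beta_l(0)\frac{\kappa^{l+1}}{l+1}+\beta_{-1}(0)\ln\kappa+\alpha_t-\int_\kappa^\infty\beta_{\rm rem}(0,\omega)\,d\omega,
\end{equation}
where
\begin{equation}\label{alpha}
\alpha_t=\frac{\phi_1^{(d)}(0)}{d!}+\gamma\beta_{-1}(0)-\sum_{l=0}^{d-2}\frac{\beta_l^{(l+1)}(0)}{l+1}.
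\end{equation}
The right-hand side of (\ref{const}) is defined and continuous for all $t\in[0,1]$. Let $E_t$ be its integral from $0$ to $t$, and let $E=E_1$. Then $E$ has the expansion stated in (\ref{main}), with
\begin{equation}\label{coeffs}
c_l=\frac1l\int_0^1\beta_{l-1}(0)\,dt\quad(l\ge1),\qquad
c_0=\int_0^1\beta_{-1}(0)\,dt,\qquad \cA=\int_0^1\alpha_t\,dt.
\end{equation}

It remains to integrate (\ref{diff}) across the values of $t$ at which eigenvalues pass through zero. Between these values $e^{-E_t}\det T_t/Z_t$ is a non-zero constant. Near any one of them, $Z_t$ is an analytic function times a continuous non-vanishing function (Appendix \ref{a:zeta}). The quotient is thus a meromorphic function times a continuous non-vanishing one. Being a non-zero constant on one side, it has neither a zero nor a pole, and so it is continuous. Its value at $t=0$ is $1$. Therefore $\det T_t=Z_te^{E_t}$ on all of $[0,1]$.

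Finally we reverse the direction $b$. This replaces $\phi_1(\epsilon)$ by $\phi_1(-\epsilon)$, and by (\ref{parity}) it multiplies $\beta_l^{(l+1)}(0)$ by $(-1)^{d-3-l}(-1)^{l+1}=(-1)^d$. So every term of (\ref{alpha}) is multiplied by $(-1)^d$, and
\[
\cA(-b)=(-1)^d\cA(b),\qquad c_l(-b)=(-1)^{d-l}c_l(b).
\]
On the other hand, reversing $b$ replaces $G_\kappa$, and hence $\cG_t$, by its adjoint. As $Q$ and $R_t$ are symmetric, (\ref{varF}) is replaced by its complex conjugate, while (\ref{varZ}) is real. Thus $E$ is replaced by $\overline E$, and for odd $d$ we obtain $\overline{\cA}=-\cA$. If $A_j=0$ and the $V_j$ are real, then $\cG_t$ and $S_t$ have real kernels and $E$ is real. We have proved the following.

\begin{theorem}\label{t:main}
Let $d\ge2$, and let $L_0,L_1$ be as in Section \ref{s:transfer}, in case (i) or (ii). For all large $\kappa$ the determinant $F(\kappa)$ of (\ref{F}) satisfies (\ref{main}). The function $E$ does not depend on $\Omega$ or $B$, and its coefficients are given by (\ref{alpha}) and (\ref{coeffs}). If $d$ is odd and $L_1$ is invertible, then
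\begin{equation}\label{odd}
\ln|F(\kappa)|=c_{d-2}\kappa^{d-2}+c_{d-4}\kappa^{d-4}+\dots+c_1\kappa+\ln\left|\frac{\det L_1}{\det L_0}\right|+O(\kappa^{-1}).
\end{equation}
If $A_j=0$ and the $V_j$ are real, then in every dimension $F(\kappa)$ is real and has the sign of $\det L_1/\det L_0$.
\end{theorem}

Only finitely many of the $\mu_j$ and $u_j$ enter (\ref{coeffs}). When $A_j=0$ the coefficients, including $\cA$, are polynomial functionals of the potentials.

\section{Extraction of zero modes}\label{s:zero}

Suppose now that $\ker L_1$ has a basis $\varphi_1,\dots,\varphi_n$, so that both sides of the identity in (\ref{main}) vanish. Several zero modes are the rule in higher dimensions, since a localised classical solution breaks $d$ translations. We write $\det'L_1$ for the determinant with these modes omitted, and $T,Y$ for $T_1,Y_1$. Inner products are linear in the second argument.

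Put $y_i=P^{1/2}\varphi_i$, and define vectors $f_i,\tilde f_i\in\cH$ by
\[
f_i=BY^{-1}y_i,\qquad \langle\tilde f_i,f\rangle=\langle y_i,QKf\rangle\quad(f\in\cH).
\]
Then $y_i=YKf_i$, and the $f_i$ are a basis of $\ker T$. For $u\in\cX$ the function $u-KBu$ lies in the domain of $H_1$, so that
\begin{equation}\label{green}
\langle y_i,H_1u\rangle=\langle\tilde f_i,Bu\rangle .
\end{equation}
In case (i) the left-hand side is a boundary term by Green's formula. Thus $\tilde f_i$, like $f_i=B\mathcal Cy_i$, is determined by the boundary data of $y_i$.

Choose $\chi\ge0$ in $C_c^\infty(U\cap\Omega)$, equal to $1$ near the support of $Q$. The matrix $X_{ij}=\langle y_i,\chi y_j\rangle$ is positive definite, since a zero mode vanishing near that support would be a zero mode of $H_0$. Taking $u=YKf$ and $u=\cG_1\chi y_j$ in (\ref{green}) gives
\begin{equation}\label{X}
\langle\tilde f_i,Tf\rangle=0,\qquad \langle\tilde f_i,B\cG_1\chi y_j\rangle=X_{ij}.
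\end{equation}
So the $\tilde f_i$ are independent and, $T$ having index zero, they are a basis of $\ker T^*$. Consequently
\[
\hat T=T-\sum_{i=1}^n|\tilde f_i\rangle\langle f_i|
\]
is invertible. Also $\hat T^{-1}T=1-\Pi$, where $\Pi$ is the orthogonal projection onto $\ker T$.

We apply Theorem \ref{t:main} to $H_1+\delta\chi$ at fixed $\kappa$, and let $\delta\to0$. The estimates of the appendices are uniform for small $\delta$, so $E$ is continuous in $\delta$. First order perturbation theory for the $n$ small eigenvalues gives
\[
\frac{\det(L_1+\delta P\chi)}{\det L_0}=\delta^n\,\frac{\det X}{\det\langle\varphi_i,\varphi_j\rangle}\,\frac{\det'L_1}{\det L_0}+o(\delta^n).
\]
On the other side, $T(\delta)=T+\delta\dot T+O(\delta^2)$ in trace norm, with $\dot T=-B\cG_1\chi YK$. Hence
\[
\det T(\delta)=\delta^n\det\hat T\;\det{}_{\ker T}\big(\Pi\hat T^{-1}\dot T\,\Pi\big)+o(\delta^n).
\]
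Now $\langle\tilde f_i,\hat Tf\rangle=-\sum_l\langle\tilde f_i,\tilde f_l\rangle\langle f_l,f\rangle$ for every $f$. We put $f=\hat T^{-1}\dot Tf_j$ and use (\ref{X}) to find
\[
X_{ij}=\sum_l\langle\tilde f_i,\tilde f_l\rangle\,\langle f_l,\hat T^{-1}\dot Tf_j\rangle .
\]
The determinant on $\ker T$ is therefore $\det X/(\det\langle f_i,f_j\rangle\det\langle\tilde f_i,\tilde f_j\rangle)$. When the two sides are compared, $\det X$ cancels, and we arrive at the second result.

\begin{theorem}\label{t:zero}
With the same function $E$ as in Theorem \ref{t:main},
\begin{equation}\label{zero}
\frac{\det'L_1}{\det L_0}\,e^{E(\kappa)}
=\frac{\det\langle\varphi_i,\varphi_j\rangle\;\det\hat T}{\det\langle f_i,f_j\rangle\,\det\langle\tilde f_i,\tilde f_j\rangle}.
\end{equation}
In particular, for odd $d$, (\ref{odd}) holds for $\det'L_1$ when $F$ is replaced by the right-hand side of (\ref{zero}).
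\end{theorem}

To compare with one dimension, take Dirichlet conditions on $[0,1]$, with $P=1$, $L_0=-d^2/dx^2$ and a real zero mode $y$ normalised by $y'(0)=1$. Then $f=(0,1)$, $\tilde f=(-1,y'(1))$ and $\det\hat T=-(1+y'(1)^2)/y'(1)$. The right-hand side of (\ref{zero}) is $-\langle y,y\rangle/y'(1)$, as found in \cite{KM}.

\section{Two, three and four dimensions}\label{s:low}

We now work out $E$ in the dimensions of most physical interest, for $P=1$ and $A_j=0$. Let $V_t=V_0+tQ$ and
\[
I_1=\int\tr(V_1-V_0)\,dx,\qquad I_2=\int\tr(V_1^2-V_0^2)\,dx .
\]
Here $q=\epsilon^2/4$, $u_0=1$ and $u_1(x,x)=-(m^2+V_t)$. By Appendix \ref{a:asy},
\[
\mu=1-\kappa^{-1}C_\theta V_t+O(\kappa^{-2}),\qquad \tilde\mu=1+\kappa^{-1}C_\theta V_t+O(\kappa^{-2}),
\]
where $C_\theta$ is the Fourier multiplier $1/(2\theta\cdot\xi)$. So $\beta_{d-2}=0$, and $\beta_{d-3}$ is independent of $\epsilon$. Its value is $I_1/2\pi$, $I_1/4\pi$ and $I_1/4\pi^2$ for $d=2,3,4$ respectively. By (\ref{S}) and (\ref{log}), the first two terms of (\ref{alpha}) add up to $\beta_{-1}(0)\ln2$ in each case. This already gives
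\begin{align}
d=2:\qquad \frac{\det L_1}{\det L_0}&=\lim_{\kappa\to\infty}(2\kappa)^{-I_1/2\pi}F(\kappa),\label{two}\\
d=3:\qquad \frac{\det L_1}{\det L_0}&=\lim_{\kappa\to\infty}e^{-\kappa I_1/4\pi}F(\kappa).\label{three}
\end{align}

For $d=4$ two more quantities are needed. From (\ref{log}),
\[
\beta_{-1}(0)=-\frac1{8\pi^2}\int\tr Q(m^2+V_t)\,dx.
\]
From (\ref{beta}), $\beta_0'(0)$ is the mean over $a\in S^2$ of $(4\pi^2)^{-1}\int\tr Q\,(b\cdot\nabla)C_\theta V_t\,dx$. Let $\vartheta\in[0,\pi/2]$ be the angle between $\xi$ and the line $\R b$. Since $a\cdot\xi$ is uniformly distributed between $\pm|\xi|\sin\vartheta$,
\[
\frac1{4\pi}\int_{S^2}\frac{i\,b\cdot\xi}{2(a\cdot\xi-i\,b\cdot\xi)}\,da=-\frac12\,\vartheta\cot\vartheta .
\]
Writing $\Theta_b$ for the multiplier $\vartheta\cot\vartheta$, we have $\beta_0'(0)=-(8\pi^2)^{-1}\int\tr Q\,\Theta_bV_t\,dx$. Integration over $t$ now gives
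\begin{multline}\label{four}
E(\kappa)=\frac{I_1\kappa^2}{8\pi^2}-\frac{I_2+2m^2I_1}{16\pi^2}\ln2\kappa\\
+\frac1{16\pi^2}\int\tr\big(V_1\Theta_bV_1-V_0\Theta_bV_0\big)dx+O(\kappa^{-1}).
\end{multline}

The finite term is non-local, but it becomes local when averaged over the direction of propagation. Indeed, the mean of $\vartheta\cot\vartheta$ over $b\in S^3$ is $(4/\pi)\int_0^{\pi/2}\vartheta\sin\vartheta\cos\vartheta\,d\vartheta=1/2$, and the estimates are uniform in $b$. Denoting this mean by $\langle\cdot\rangle_b$, we obtain for invertible $L_1$
\begin{multline}\label{fouravg}
\ln\left|\frac{\det L_1}{\det L_0}\right|=\lim_{\kappa\to\infty}\Big\{\big\langle\ln|F(\kappa)|\big\rangle_b-\frac{I_1\kappa^2}{8\pi^2}\\
+\frac{I_2+2m^2I_1}{16\pi^2}\ln2\kappa-\frac{I_2}{32\pi^2}\Big\}.
\end{multline}
The integrals occurring in (\ref{two}), (\ref{three}) and (\ref{fouravg}) can themselves be read off from the divergent terms of $\ln|F|$. So in all three dimensions nothing but boundary data is required.

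As a check, take case (ii) with $d=4$. To first order in $V_1$, (\ref{F}) gives $\ln F=(I_1/4\pi^2)\int_m^\kappa\sqrt{\omega^2-m^2}\,d\omega$. Subtracting (\ref{four}) leaves $m^2(\ln m^2-1)I_1/16\pi^2$, which is the familiar zeta-regularised tadpole.

\section{Conclusion}\label{s:end}

Equations (\ref{main}) and (\ref{zero}) extend the two formulae of \cite{KM} to partial differential operators of the form (\ref{ops}) without symmetry. To apply them, one solves the homogeneous equation with initial conditions on the modes below $\kappa$, forms the determinant of the boundary values, and removes $E(\kappa)$. In odd dimensions the last step amounts, for the modulus, to dropping powers of $\kappa$. For potentials in two and four dimensions it is given by (\ref{two}) and (\ref{fouravg}).

In the remaining even-dimensional cases the constant $\cA$ is computed from the coefficients by (\ref{alpha}), and we have not expressed it through $F$. We have also not treated non-abelian fields that violate (N), or metrics that are not conformally flat. The numerical efficiency of the formulae remains to be studied.

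\appendix
\numberwithin{equation}{section}

\section{Existence of the transfer operator}\label{a:exist}

Put $W_k=e^{-ik\cdot x}W_te^{ik\cdot x}$, and let $g_k$ be the Fourier multiplier $1/\Phi(\xi)$, where $\Phi=\xi^2+2k\cdot\xi$. Carrying out the integral over $b\cdot\xi$ by residues shows that $G_\kappa=e^{ik\cdot x}g_ke^{-ik\cdot x}$. We prove that on $L^2(U)$, for large $\kappa$ and uniformly in $a$ and $t$,
\begin{equation}\label{bounds}
\kappa\|g_k\|+\|(D+k)g_k\|+\|(1+W_kg_k)^{-1}\|\le C.
\end{equation}
For scalar operators at $m=0$ such estimates are known \cite{SU,NSU,Sal}. The proof below uses localisation in frequency, as in the method of limit operators \cite{RRS}.

\medskip\noindent\emph{The free estimates.}
Let $\tau=\sqrt{\kappa^2-m^2}$, so that
\[
\Phi=|\xi+\tau a|^2-\tau^2-2i\kappa\,b\cdot\xi .
\]
This vanishes on a sphere $\Sigma$ of radius $\tau$ and codimension two. Let $\rho(\xi)$ be the distance to $\Sigma$. Then $\rho\le\big||\xi+\tau a|-\tau\big|+2|b\cdot\xi|$, and $|\Phi|\ge|\xi|^2/2$ for $|\xi|\ge4\kappa$. It follows that $|\Phi|\ge c(\kappa+|\xi|)\rho$. The integrals of $\rho^{-3/2}$ over unit balls are bounded uniformly for large $\kappa$.

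Fix $\chi_1\in C_c^\infty(\R^d)$ equal to $1$ on $U-U$. For a symbol $\psi$ put $\psi^\flat=(2\pi)^{-d}\hat\chi_1*\psi$. The operators $\psi(D)$ and $\psi^\flat(D)$ agree from $L^2(U)$ to $L^2(U)$, and $|\psi|\le C/\rho$ implies $|\psi^\flat|\le C'/(1+\rho)$. Applying this to $\kappa/\Phi$ and to
\[
\psi=(\xi+k)/\Phi
\]
proves the first two bounds in (\ref{bounds}). It also shows that
\[
1+W_kg_k=\mathcal M+O(\kappa^{-1}),\qquad \mathcal M=1+2A_t\cdot\psi^\flat(D).
\]
The operator $W_kg_k$ is compact by elliptic regularity. So it is enough to bound $\mathcal M$ from below on $L^2(\R^d)$.

\medskip\noindent\emph{The model operators.}
The multiplier $1/(2\theta\cdot\xi)$ is the Cauchy transform in the planes parallel to $a$ and $b$,
\[
C_\theta f(x)=\frac i{4\pi}\int_{\R^2}\frac{f(x-y_1a-y_2b)}{y_1-iy_2}\,dy .
\]
On a large disc in each such plane, $2\theta\cdot A_tC_\theta$ is a compact operator on $L^2$ which depends continuously on the plane and on $t$. If $f+2\theta\cdot A_tC_\theta f=0$, then $u=C_\theta f$ solves the equation in (N) and tends to zero, so $f=0$. By the Fredholm alternative and compactness of the set of parameters,
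\begin{equation}\label{model}
1+2\theta\cdot A_tC_\theta\quad\text{has a uniformly bounded inverse on }L^2(U).
\end{equation}

If the $A_j$ are small, the Neumann series shows that (N) holds. If $A_t$ is scalar, the function $\exp(C_\theta(2\theta\cdot A_t))\,u$ is annihilated by $\theta\cdot D$, and (N) follows from Liouville's theorem. Condition (N) is the same for $b$ and $-b$. It also passes to the field $-A_t^T$ of the transposed operator, since $C_\theta^T=-C_\theta$.

Let $\psi_\theta=\theta/(2\theta\cdot\xi)$. The operator $1+2A_t\cdot\psi_\theta^\flat(D)$ is triangular with respect to $L^2(U)\oplus L^2(\R^d\setminus U)$, with the operator (\ref{model}) and the identity on the diagonal. It is therefore bounded below by a uniform constant $c\in(0,1)$. The same is true if the symbol is translated, since that amounts to conjugation by a plane wave.

\medskip\noindent\emph{Localisation.}
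For $\xi_*\in\Sigma$ we have $k_*=\xi_*+k=\tau a_*-i\kappa b$ with a unit vector $a_*\perp b$, and
\[
\psi(\xi_*+\eta)=\frac{\eta+k_*}{\eta^2+2k_*\cdot\eta}\longrightarrow\psi_{a_*-ib}(\eta)\qquad(\kappa\to\infty)
\]
for almost every $\eta$. By the $L^{3/2}$ bound the convergence holds in $L^1_{\rm loc}$, and by rotation it is uniform in $a_*$. After convolution with $\hat\chi_1$ it is uniform for bounded $\eta$. Far from $\Sigma$, on the other hand, $\psi^\flat$ is small.

Hence, given $\ell$, the following holds for all large $\kappa$. On every ball of radius $\ell$, the symbol $\psi^\flat$ is as close as we please either to $0$ or to a translate of some $\psi_\theta^\flat$. In particular $\|\mathcal Mf\|\ge\frac c2\|f\|$ whenever $\hat f$ is supported in such a ball.

Take a real $\phi\in C_c^\infty$ supported in the unit ball with $\int\phi^2=1$. Put $\phi_\eta=\ell^{-d/2}\phi((D-\eta)/\ell)$, so that $\int\|\phi_\eta f\|^2d\eta=\|f\|^2$. Writing $A_t$ as a Fourier integral and using Minkowski's inequality gives
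\[
\Big(\int\|[\phi_\eta,A_t]u\|^2d\eta\Big)^{1/2}\le\frac C\ell\,\|u\|\int|\xi|\,|\hat A_t(\xi)|\,d\xi .
\]
Since $\phi_\eta$ commutes with the bounded operator $\psi^\flat(D)$, it follows that $\|\mathcal Mf\|\ge(c/2-C/\ell)\|f\|$ for every $f$. Choosing first $\ell$ and then $\kappa$ large proves (\ref{bounds}).

\section{Asymptotic behaviour of the solutions}\label{a:asy}

Here we prove (\ref{mu}). Put $h=1/\kappa$ and $c_h=\sqrt{1-m^2h^2}$. For $f\in C_c^\infty(U)$,
\begin{equation}\label{gf}
g_kf(x)=\frac h{2(2\pi)^d}\int\frac{e^{ix\cdot\xi}\hat f(\xi)}{c_h\,a\cdot\xi+h\xi^2/2-i\,b\cdot\xi}\,d\xi .
\end{equation}
Insert a factor $\chi_0(h\xi)$, where $\chi_0$ is smooth and even, equals $1$ near $0$, and is supported in the ball of radius $1/4$. As $\hat f$ decreases rapidly and $1/\Phi$ is uniformly locally integrable, the error is $O(h^\infty)$ with all $x$-derivatives.

The modified integral makes sense for small $h$ of either sign, and it is invariant under $(h,a,b)\to(-h,-a,-b)$. On the ball $|h\xi|\le1/4$ we change to the variable $\eta$ with $a\cdot\eta=c_h\,a\cdot\xi+h\xi^2/2$ and the other components unchanged. The Jacobian is $c_h+h\,a\cdot\xi\ge1/4$, and $|\eta|$ is comparable to $|\xi|$. The integral becomes
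\[
h\int\frac{\Psi(x,\eta,h)}{\theta\cdot\eta}\,d\eta,
\]
where $\Psi$ is smooth and all its derivatives decrease rapidly in $\eta$, uniformly for $x\in U$. This is a smooth function of $(x,h)$. Taylor's theorem gives
\begin{equation}\label{gexp}
g_kf\sim\sum_{j\ge1}h^jC_jf,\qquad C_1=C_\theta,\qquad C_j(-a,-b)=(-1)^jC_j(a,b),
\end{equation}
with remainders controlled by finitely many derivatives of $f$.

Now $\mu=1-g_k\varphi$, where $\varphi$ solves
\begin{equation}\label{phi}
(1+W_kg_k)\varphi=W_k1 .
\end{equation}
Let $\mathcal K\subset U$ be a compact set containing the supports of the coefficients, and consider functions supported in $\mathcal K$. Both $g_k$ and $C_\theta$ commute with translations. Taking difference quotients and using (\ref{bounds}) and (\ref{model}), we see by induction that the inverses of $1+W_kg_k$ and of $1+2\theta\cdot A_tC_\theta$ are uniformly bounded on such functions in every Sobolev norm.

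We have $W_k=W_t+2h^{-1}A_t\cdot(c_ha-ib)$. By (\ref{gexp}), $1+W_kg_k$ has an expansion in non-negative powers of $h$ whose leading term is the operator (\ref{model}). So (\ref{phi}) has a unique formal solution $\sum_{j\ge-1}h^j\varphi_j$, found recursively, with smooth coefficients supported in $\mathcal K$. By uniqueness it is invariant under $(h,a,b)\to(-h,-a,-b)$. Its truncation at order $J$ solves (\ref{phi}) up to $O(h^{J+1})$, and so differs from $\varphi$ by $O(h^{J+1})$ in every Sobolev norm. Applying $g_k$ gives (\ref{mu}).

All the bounds are uniform in $a$ and $t$, and all the terms are continuous in these parameters. The same argument applied to $W_t^T$ and $(-a,-b)$ gives the expansion of $\tilde\mu$.

\section{The zeta function and point splitting}\label{a:zeta}

The relation between zeta regularisation and point splitting is known in field theory \cite{Wal,Mor}. We derive the form we need, since its constants matter.

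Near the diagonal, and on compact subsets of $\Omega$, the kernel of $P^{1/2}e^{-\sigma L_t}P^{1/2}$ with respect to Lebesgue measure has the expansion
\begin{equation}\label{heat}
(4\pi\sigma)^{-d/2}e^{-q/\sigma}\sum_{j\ge0}\sigma^ju_j(x,x')\qquad(\sigma\downarrow0).
\end{equation}
If enough terms are kept, the remainder and any given number of its derivatives are bounded by any given power of $\sigma$, uniformly in $t$. On a closed manifold this is the standard heat kernel expansion \cite[Chapter 2]{BGV}. It holds in the interior for every semibounded self-adjoint boundary condition by finite propagation speed \cite{CGT}. Indeed, write $e^{-\sigma L}$ as a Gaussian average of $\cos(y\sqrt L)$. Small values of $y$ do not feel the boundary, and the others contribute $O(\sigma^\infty)$ with all interior derivatives.

Let $\dot L=P^{1/2}QP^{1/2}$. The operator $\dot Le^{-\sigma L_t}$ is of trace class by interior regularity, and Duhamel's formula gives
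\begin{equation}\label{duh}
\partial_t\Tr\big(e^{-\sigma L_t}-e^{-\sigma L_0}\big)=-\sigma\Tr\big(\dot Le^{-\sigma L_t}\big).
\end{equation}
The relative zeta function \cite{Mul} is the continuation of
\[
\zeta_t(z)=\frac1{\Gamma(z)}\int_0^\infty\sigma^{z-1}\Tr\big(e^{-\sigma L_t}-e^{-\sigma L_0}\big)d\sigma,
\]
and $Z_t=\exp(-\zeta_t'(0))$. The finitely many non-positive eigenvalues are omitted from the integral and restored as factors of $Z_t$. Any finite number of positive eigenvalues may be treated in the same way without changing the result. When the two determinants exist separately, $Z_t$ is their quotient.

Near a given $t_0$, choose $\lambda_*>0$ below the essential spectrum and not an eigenvalue of $L_{t_0}$, and separate off all eigenvalues below $\lambda_*$. Their product is analytic in $t$. The rest of (\ref{duh}) decays exponentially as $\sigma\to\infty$ and has a uniform expansion as $\sigma\to0$. The remaining factor of $Z_t$ is therefore $C^1$ in $t$ and does not vanish. This is the factorisation used in Sections \ref{s:ratio} and \ref{s:zero}.

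Now let $L_t$ be invertible. We use the identity
\begin{equation}\label{split}
L_t^{-1}=\int_0^1e^{-\sigma L_t}d\sigma+L_t^{-1}e^{-L_t},
\end{equation}
which is valid on the negative eigenspaces as well. Together with (\ref{duh}) it gives
\[
\partial_t\ln Z_t=\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^1\sigma^z\Tr\big(\dot Le^{-\sigma L_t}\big)d\sigma+\Tr\big(\dot LL_t^{-1}e^{-L_t}\big).
\]
We compare this, term by term, with the kernel of $R_t=P^{1/2}L_t^{-1}P^{1/2}$ obtained from (\ref{split}) and (\ref{heat}). The last term of (\ref{split}), and the integrated remainder of (\ref{heat}), have $C^1$ kernels. They contribute equally to the two sides of (\ref{varZ}).

Both $q$ and its gradient vanish on the diagonal, and $1/\Gamma(z)=z+\gamma z^2+\dots$. So the $j$th term of (\ref{heat}) contributes $(4\pi)^{-d/2}[u_j](0)/\nu_j$ to $\partial_t\ln Z_t$, with $1/\nu_j$ replaced by $\gamma$ if $\nu_j=0$. Its contribution to $R_t$ is $(4\pi)^{-d/2}u_j$ times
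\[
\int_0^1\sigma^{\nu_j-1}e^{-q/\sigma}d\sigma=
\begin{cases}
\Gamma(-\nu_j)q^{\nu_j}+1/\nu_j+\dots,&\nu_j\le\frac12,\ \nu_j\ne0,\\
(-\ln q-2\gamma)+\gamma+\dots,&\nu_j=0,\\
1/\nu_j+\dots,&\nu_j\ge1.
\end{cases}
\]
The dots stand for $C^1$ functions of $(x,x')$ which vanish on the diagonal together with their gradients. Removing the terms that make up $S_t$ in (\ref{S}) leaves exactly the constants found above. This proves (\ref{varZ}).

\end{document}
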